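\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Asu}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\title[Almost parallel forms and spherical factors]{Almost Parallel Forms and Spherical Factors:\\ A Short Proof of Aino's Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Aino's eigenvalue estimate and pinching theorems for closed manifolds with positive Ricci curvature and an $L^2$-almost parallel form. The Gromov-Hausdorff approximation to $S^{n-p}\times X$ comes from an elementary splitting theorem for maps to a sphere. The H\"older exponent of the approximation improves from order $n^{-4}$ to order $n^{-1}$.
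\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this paper we reprove the four main theorems of Aino \cite{Ai}. They bound the first eigenvalue of a manifold carrying an almost parallel form, and show that a sphere almost splits off when the bound is almost attained with sufficient multiplicity.

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$, and let $0<\lambda_1(g)\leq\lambda_2(g)\leq\cdots$ be the positive eigenvalues of its Laplacian. By the Lichnerowicz-Obata theorem, $\Ric\geq(n-1)g$ implies $\lambda_1(g)\geq n$, with equality only for the unit sphere $S^n$. Petersen \cite{Pe1} proved that $M$ is Gromov-Hausdorff close to $S^n$ if $\lambda_{n+1}(g)$ is close to $n$, and Aubry \cite{Au} and Honda \cite{Ho} showed that $\lambda_n(g)$ suffices. A parallel form improves the bound.

\begin{Thm}[Grosjean \cite{Gr}]
If $\Ric\geq(n-p-1)g$ and $M$ carries a non-zero parallel $p$-form with $2\leq p\leq n/2$, then $\lambda_1(g)\geq n-p$. If equality holds, $p<n/2$ and $M$ is simply connected, then $S^{n-p}$ is a Riemannian factor of $M$.
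\end{Thm}

Aino's theorems are stable versions of this result. They involve the lowest eigenvalue of the connection Laplacian on $k$-forms,
$$
\lambda_1(\Delta_{C,k}):=\inf\left\{\|\nabla\omega\|_2^2/\|\omega\|_2^2:\ 0\neq\omega\in\Gamma(\Lambda^kT^*M)\right\}.
$$
In all four statements, $(M,g)$ is a closed connected $n$-manifold with
$$\Ric\geq(n-p-1)g,$$
and the positive constants $C$ and $\delta_0$ depend only on $n$ and $p$. No lower volume bound is assumed.

\begin{Main}\label{M1}
If $2\leq p\leq n/2$, then $\lambda_1(g)\geq n-p-C\lambda_1(\Delta_{C,p})^{1/2}$.
\end{Main}

\begin{Main}\label{M2}
Let $2\leq p<n/2$ and $0<\delta\leq\delta_0$. If $\lambda_{n-p+1}(g)\leq n-p+\delta$ and $\lambda_1(\Delta_{C,p})\leq\delta$, then $M$ is orientable, and there is a compact metric space $X$ with
$$d_{GH}(M,S^{n-p}\times X)\leq C\delta^{1/(96n+48)}.$$
\end{Main}

\begin{Main}\label{M3}
If $2\leq p\leq n/2$, then $\lambda_1(g)\geq n-p-C\lambda_1(\Delta_{C,n-p})^{1/2}$.
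\end{Main}

\begin{Main}\label{M4}
Let $2\leq p<n/2$ and $0<\delta\leq\delta_0$. If $\lambda_{n-p}(g)\leq n-p+\delta$ and $\lambda_1(\Delta_{C,n-p})\leq\delta$, then there is a compact metric space $X$ with
$$d_{GH}(M,S^{n-p}\times X)\leq C\delta^{1/(384n+192)}.$$
\end{Main}

\begin{Rem}
These statements contain the $\epsilon$-$\delta$ statements of \cite{Ai}. The exponent obtained there for Main Theorem \ref{M2} is of order $n^{-4}$. We do not expect our exponents to be optimal. The two appendices of \cite{Ai} concern other questions and are not treated here.
\end{Rem}

To our knowledge, the proof in \cite{Ai} is the only earlier one; the sequel \cite{Ai2} takes these theorems as input. That proof estimates curvature terms in Grosjean's formula and shows that each eigenfunction is almost the cosine of a distance function. It then establishes an almost Pythagorean theorem in several stages, along chains of well-chosen geodesics. Three observations replace these steps.
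\begin{itemize}
\item The Hessian estimate follows from one algebraic inequality, the orthogonality of exact and coexact forms, and the Bochner formula for functions. The curvature operator on $p$-forms never appears.
\item The eigenfunctions define a map $\Psi\colon M\to S^{n-p}$, and the Pythagorean defect $d(x,y)^2-d_S(\Psi(x),\Psi(y))^2$ has small horizontal gradient in $L^1$. The only obstruction comes from geodesics whose image approaches the antipode of its initial point. They are rare because a point of the sphere has codimension at least two.
\item One integration by parts against lifted rotation fields gives the volume bound needed for this codimension argument. It also turns the $L^1$ estimate into a uniform one.
\end{itemize}

Several ingredients are borrowed. The map $\Psi$, and the way its normalizing factor is estimated, go back to Petersen \cite{Pe1}. The almost orthonormal pairs $(f_i,\nabla f_i)$ and the construction of an additional eigenfunction by a wedge product follow Aubry \cite{Au}, as adapted to this setting in \cite{Ai}. The form $\iota(\nabla f)\omega$ is Grosjean's, and Lemma \ref{alg} is a variant of the Gallot-Meyer inequality \cite{GM} underlying his estimate. The shape of the approximation map is that of \cite{Ai}. The segment inequality and the Pythagorean approach to almost splitting are due to Cheeger-Colding \cite{CC}. Transport along vector fields is used for splitting in non-smooth spaces by Gigli \cite{Gi}, and flows on the limit space appear in \cite{Ai2}. Our splitting result, Theorem \ref{split}, is a stable version, for spherical targets, of Vilms' description of totally geodesic Riemannian submersions \cite{Vi}. No result of these papers is used in the proofs. Apart from textbook Riemannian geometry, we quote only the Sobolev inequality \eqref{sob}.

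Section 2 collects standard estimates and the algebraic inequality. Section 3 proves Main Theorems \ref{M1} and \ref{M3}. In Section 4 we construct $\Psi$ (subsection 4.1), prove the splitting theorem (subsections 4.2--4.4), and deduce Main Theorems \ref{M2} and \ref{M4} (subsection 4.5).

\section{Preliminaries}
\subsection{Notation and Standard Estimates}
Put $m:=n-p$, so that $2\leq p\leq m$. All integrals over $M$ and all $L^q$-norms refer to the normalized volume $\mu$, with $\mu(M)=1$. We write $\Delta=-\tr\nabla^2$ and identify vectors with covectors. The distances of $M$ and $S^m$ are $d$ and $d_S$, balls are closed, and products carry the distance $(d_1^2+d_2^2)^{1/2}$. Unless stated otherwise, $C$ denotes positive constants depending only on $n$ and $p$, and $O(u)$ is a quantity of norm at most $Cu$.

The hypothesis of the main theorems gives $\Ric\geq g$. Hence $\diam M\leq C$ by Myers' theorem and $\lambda_1(g)\geq1$ by the Lichnerowicz estimate. Ilias' Sobolev inequality \cite{Il} states that $\Ric\geq g$ and $n\geq3$ imply
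\begin{equation}\label{sob}
\|u\|_{2n/(n-2)}^2\leq\|u\|_2^2+\frac{4(n-1)}{n(n-2)}\|\nabla u\|_2^2\qquad(u\in W^{1,2}(M)).
\end{equation}
We recall Moser's iteration (cf.\ \cite[Chapter 9]{Pe2}), because the form of the constant matters.

\begin{Lem}\label{moser}
Suppose $\Ric\geq g$ and $n\geq4$. If a section $s$ of a Euclidean vector bundle with a metric connection satisfies $\langle\nabla^*\nabla s,s\rangle\leq\Lambda|s|^2$ with $\Lambda\geq0$, then $\|s\|_\infty\leq e^{C\sqrt\Lambda}\|s\|_2$.
\end{Lem}
\begin{proof}
By Kato's inequality, $u=|s|$ satisfies $\Delta u\leq\Lambda u$ weakly. Testing with $u^{2q-1}$ for $q\geq1$ gives $\|\nabla u^q\|_2^2\leq q\Lambda\|u^q\|_2^2$. With $\kappa=n/(n-2)$, \eqref{sob} yields
$$\|u\|_{2q\kappa}\leq(1+2q\Lambda)^{1/(2q)}\|u\|_{2q}\leq e^{\sqrt{2\Lambda/q}}\|u\|_{2q}.$$
Iterate over $q=1,\kappa,\kappa^2,\dots$.
\end{proof}

Let $\gamma_{xy}\colon[0,1]\to M$ be the minimal geodesic from $x$ to $y$, which is unique for almost every pair.

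\begin{Lem}\label{vol}
Suppose $\Ric\geq0$ and $\diam M\leq L$. For measurable $u\geq0$, $x\in M$, $0<t\leq1$ and $0<r\leq L$, we have
\begin{gather}
\int_Mu(\gamma_{xy}(t))\,d\mu(y)\leq t^{-n}\|u\|_1,\label{contr}\\
\mu(B_r(x))\geq(r/L)^n,\label{ball}\\
\int_{M\times M}\int_0^1u(\gamma_{xy}(t))\,dt\,d\mu(x)\,d\mu(y)\leq2^n\|u\|_1.\label{seg}
\end{gather}
\end{Lem}
\begin{proof}
By Bishop's comparison theorem, the volume density in polar coordinates at $x$ satisfies $\mathcal A(s,\theta)\leq t^{1-n}\mathcal A(ts,\theta)$ up to the cut locus. This gives \eqref{contr}. For \eqref{ball}, take $t=r/L$ and let $u$ be the indicator function of $B_r(x)$. For \eqref{seg}, apply \eqref{contr} when $t\geq1/2$, and exchange $x$ and $y$ when $t\leq1/2$.
\end{proof}

\subsection{Linear Algebra of Forms}
Let $V$ be an $n$-dimensional Euclidean space with orthonormal basis $e_1,\dots,e_n$, and let $\omega\in\Lambda^pV$. Let $\iota(Y)$ be the adjoint of $Y\wedge\cdot$, and define a symmetric endomorphism $P$ by
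\begin{equation}\label{defP}
\langle PY,Z\rangle:=\langle Y\wedge\omega,Z\wedge\omega\rangle=|\omega|^2\langle Y,Z\rangle-\langle\iota(Y)\omega,\iota(Z)\omega\rangle.
\end{equation}
Then $0\leq P\leq|\omega|^2\Id$. For a symmetric endomorphism $H$ with trace $t$, put
\begin{gather*}
a:=\sum_ie_i\wedge\iota(He_i)\omega,\qquad b:=\sum_i\iota(e_i)(He_i\wedge\omega),\\
E:=\sum_i\Big(|\iota(He_i)\omega|^2+\big|(He_i-\tfrac tme_i)\wedge\omega\big|^2\Big).
\end{gather*}
These do not depend on the basis.

\begin{Lem}\label{alg}
We have $a+b=t\omega$, $|a|^2\leq CE$, $\big||\omega|^2H-\frac tmP\big|^2\leq C|\omega|^2E$ and
\begin{equation}\label{alg1}
\frac{m-p}{n}E\leq\Big(|H|^2-\frac{t^2}{m}\Big)|\omega|^2+\frac2m\langle a,b\rangle.
\end{equation}
\end{Lem}
\begin{proof}
Choose the basis so that $He_i=h_ie_i$. The first two assertions are then immediate. The third follows from
$$
\big\langle(|\omega|^2H-\tfrac tmP)e_i,e_j\big\rangle=\langle\iota(He_i)\omega,\iota(e_j)\omega\rangle+\big\langle(He_i-\tfrac tme_i)\wedge\omega,e_j\wedge\omega\big\rangle.
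$$
Both sides of \eqref{alg1} are quadratic forms in $\omega$ which are diagonal in the basis $\{e_{i_1}\wedge\dots\wedge e_{i_p}\}$. So we may assume $\omega=e_1\wedge\dots\wedge e_p$. With $s=h_1+\dots+h_p$, we have $a=s\omega$, $b=(t-s)\omega$ and
$$
E=\sum_{i\leq p}h_i^2+\sum_{i>p}\Big(h_i-\frac tm\Big)^2=|H|^2-\frac{t^2}m+\frac{2ts}m.
$$
Thus the right side of \eqref{alg1} is $E-2s^2/m$. Since $\sum_{i>p}(h_i-t/m)=-s$, the Cauchy-Schwarz inequality gives $E\geq s^2/p+s^2/m=ns^2/(pm)$. Hence $E-2s^2/m\geq(1-2p/n)E$, which is \eqref{alg1}.
\end{proof}

\section{Almost Parallel $p$-form}
To treat degrees $p$ and $m$ together, we allow \emph{twisted} forms, that is, forms with values in the orientation line bundle. Locally these are ordinary forms defined up to sign. Their inner products are functions on $M$, and integration by parts holds as usual. The Hodge star is a parallel isometry from $m$-forms to twisted $p$-forms. So if $\lambda_1(\Delta_{C,p})\leq\delta$ or $\lambda_1(\Delta_{C,m})\leq\delta$, where $\delta\leq1$, then a first eigenform or its Hodge star satisfies the following after scaling.

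\begin{Asu}\label{asu}
We have $\Ric\geq(m-1)g$ and $0\leq\delta\leq1$. The $p$-form $\omega$, ordinary or twisted, is an eigenform of $\nabla^*\nabla$ with eigenvalue at most $\delta$, and $\|\omega\|_\infty=1$.
\end{Asu}

We assume this throughout the section, and define $P$ pointwise by \eqref{defP}. Lemma \ref{moser} gives $\|\omega\|_2\geq e^{-C\sqrt\delta}$, so
\begin{equation}\label{om}
0\leq1-|\omega|^2\leq1,\qquad\int_M(1-|\omega|^2)\leq C\delta^{1/2},\qquad\|\nabla\omega\|_2\leq\delta^{1/2}.
\end{equation}

\subsection{Error Estimates}
Let $\Delta f=\lambda f$ with $0<\lambda\leq m+1$, normalized by $\|f\|_2^2=1/(1+\lambda)$. The Bochner formula $\nabla^*\nabla df=\lambda\,df-\Ric(df)$ gives
\begin{equation}\label{boch}
\|\nabla^2f\|_2^2\leq\lambda(\lambda-m+1)\|f\|_2^2.
\end{equation}
It also allows us to apply Lemma \ref{moser} to $df$ as well as to $f$. Thus
\begin{equation}\label{bdd}
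\|f\|_\infty+\|\nabla f\|_\infty+\|\nabla^2f\|_2\leq C.
\end{equation}

\begin{Prop}\label{hess}
We have $\lambda\geq m-C\delta^{1/2}$. If $p<m$ and $\lambda\leq m+\delta$, then
$$\|\nabla^2f+fP\|_2+\|\iota(\nabla f)\omega\|_2+\|\nabla f-P\nabla f\|_2\leq C\delta^{1/4}.$$
\end{Prop}
\begin{proof}
We use Lemma \ref{alg} with $H=\nabla^2f$ and $t=-\lambda f$. Put $\beta=\iota(\nabla f)\omega$. From $d=\sum_ie_i\wedge\nabla_{e_i}$ and $d^*=-\sum_i\iota(e_i)\nabla_{e_i}$ we get
$$a=d\beta+O(|\nabla\omega|),\qquad b=-d^*(df\wedge\omega)+O(|\nabla\omega|).$$
Exact and coexact forms are $L^2$-orthogonal, and $\|a\|_2+\|b\|_2\leq C$. Hence
\begin{equation}\label{ab}
\int_M\langle a,b\rangle=O(\delta^{1/2}).
\end{equation}
Integrate \eqref{alg1} and add $\int_M(1-|\omega|^2)|H|^2$ to both sides. By \eqref{om}--\eqref{ab},
\begin{equation}\label{key}
\begin{split}
\frac{m-p}n\int_ME+\int_M(1-|\omega|^2)|H|^2&\leq\|H\|_2^2-\frac{\lambda^2}m\|f\|_2^2+C\delta^{1/2}\\
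&\leq\frac{m-1}m\,\frac{\lambda}{1+\lambda}\,(\lambda-m)+C\delta^{1/2}.
\end{split}
\end{equation}
The left side is non-negative and $\lambda\geq1$, so $\lambda\geq m-C\delta^{1/2}$.

Now let $p<m$ and $\lambda\leq m+\delta$. Then both integrals on the left of \eqref{key} are $O(\delta^{1/2})$. By Lemma \ref{alg},
$$|H+fP|\leq CE^{1/2}+(1-|\omega|^2)|H|+C|\lambda-m|,$$
which gives the first estimate. Next, $df\wedge\beta=d(f\beta)-f\,d\beta$ and $a+b=-\lambda f\omega$, so
$$
\|\beta\|_2^2=\int_M\langle d^*\omega,f\beta\rangle-\int_M\langle f\omega,d\beta\rangle=\frac1\lambda\int_M\langle a+b,a\rangle+O(\delta^{1/2}).
$$
This is $O(\delta^{1/2})$ by \eqref{ab} and $|a|^2\leq CE$. Finally, \eqref{defP} gives $|\nabla f-P\nabla f|\leq C(1-|\omega|^2)+|\beta|$, and the last estimate follows from \eqref{om}.
\end{proof}

\subsection{Eigenvalue Estimate}
\begin{proof}[Proof of Main Theorems \ref{M1} and \ref{M3}]
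Let $\delta$ be $\lambda_1(\Delta_{C,p})$ or $\lambda_1(\Delta_{C,m})$, respectively. If $\delta>1$ or $\lambda_1(g)>m$, the assertion holds with $C=m$. Otherwise apply Proposition \ref{hess} to a first eigenfunction.
\end{proof}

\section{Pinching}
\subsection{The Map to the Sphere}
In this subsection, Assumption \ref{asu} holds, $p<m$, and $\delta>0$ is sufficiently small in terms of $n$ and $p$. Let $f_1,\dots,f_k$, with $k\leq m+2$, be $L^2$-orthogonal eigenfunctions with eigenvalues $0<\lambda_i\leq m+\delta$ and $\|f_i\|_2^2=1/(1+\lambda_i)$. Put
\begin{gather*}
F:=(f_1,\dots,f_k)^T,\qquad G:=FF^T+dF\,dF^*=\big(f_if_j+\langle\nabla f_i,\nabla f_j\rangle\big)_{i,j},\\
R:=|G-\Id|+|\nabla^2F+F\otimes P|+\Big(\sum_i|\iota(\nabla f_i)\omega|^2\Big)^{1/2}+|\nabla\omega|+(1-|\omega|^2).
\end{gather*}

\begin{Lem}\label{gram}
We have $\|R\|_2\leq C\delta^{1/4}$, $\|F\|_2^2=\frac k{m+1}+O(\delta^{1/2})$ and $k\leq m+1$.
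\end{Lem}
\begin{proof}
The mean of $G$ is $\Id$. The gradient of $G_{ij}$ is the sum of
$$(\nabla^2f_i+f_iP)\nabla f_j+f_i(\nabla f_j-P\nabla f_j)$$
and the same expression with $i$ and $j$ exchanged. By Proposition \ref{hess} and the Poincar\'e inequality, $\|G-\Id\|_2\leq\|\nabla G\|_2\leq C\delta^{1/4}$. The other terms of $R$ are bounded by Proposition \ref{hess} and \eqref{om}. The second assertion follows from $\lambda_i=m+O(\delta^{1/2})$. Where $F\neq0$, we have
\begin{equation}\label{rho}
|F|^2+\big|\nabla|F|\big|^2=\frac{\langle GF,F\rangle}{|F|^2}\leq1+R.
\end{equation}
Thus $|F|^2\leq1+R$ everywhere. Integration gives $k/(m+1)\leq1+C\delta^{1/4}$, and so $k\leq m+1$.
\end{proof}

For a smooth map $\Psi\colon M\to S^m$, its Hessian $\nabla d\Psi$ is the component of the $\mathbb R^{m+1}$-valued Hessian $\nabla^2\Psi$ tangent to the sphere. We regard $d\Psi\,d\Psi^*$ as an endomorphism of $T_{\Psi(x)}S^m$.

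\begin{Prop}\label{map}
If $k=m+1$, then $F$ vanishes nowhere, and $\Psi:=F/|F|$ satisfies
$$|d\Psi|\leq C,\qquad\|\nabla d\Psi\|_1+\|d\Psi\,d\Psi^*-\Id\|_1\leq C\delta^{1/8}.$$
\end{Prop}
\begin{proof}
Put $\rho=|F|$. The function $W=1+R-\rho^2$ is non-negative, and $\|W\|_1\leq C\delta^{1/4}$ by Lemma \ref{gram}. Hence $\|1-\rho^2\|_1\leq C\delta^{1/4}$. Since $\rho$ is $C$-Lipschitz, \eqref{ball} forces $\rho\geq1/2$ everywhere when $\delta$ is small. So $|d\Psi|\leq C$. Moreover, $|\nabla\rho|^2\leq W$ by \eqref{rho}, whence $\|\nabla\rho\|_2\leq C\delta^{1/8}$.

Let $\Pi$ be the orthogonal projection onto $\Psi(x)^\perp$. Differentiating $F=\rho\Psi$ and using $\Pi F=0$, we get
\begin{align*}
\rho^2\,d\Psi\,d\Psi^*&=\Pi G\Pi,\\
\rho\,\nabla d\Psi&=\Pi(\nabla^2F+F\otimes P)-d\rho\otimes d\Psi-d\Psi\otimes d\rho.
\end{align*}
The proposition now follows from Lemma \ref{gram}.
\end{proof}

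\subsection{Rotations of the Sphere}
Subsections 4.2--4.4 prove the following theorem, in which neither forms nor eigenfunctions appear.

\begin{Thm}\label{split}
Let $n,m\geq2$, $L\geq1$ and $\eta>0$. Let $M$ be a closed connected $n$-manifold with $\Ric\geq0$ and $\diam M\leq L$. Suppose that a smooth $L$-Lipschitz map $\Psi\colon M\to S^m$ satisfies
$$\|\nabla d\Psi\|_1+\|d\Psi\,d\Psi^*-\Id\|_1\leq\eta.$$
Then there is a compact subset $X\subset M$, equipped with the restriction of $d$, such that
$$d_{GH}(M,S^m\times X)\leq C(n,m,L)\,\eta^{1/(12n+6)}.$$
\end{Thm}

In these three subsections, constants depend only on $n$, $m$ and $L$. We may assume that $\eta$ is small, since otherwise a point serves as $X$.

For a Lipschitz function $u\colon M\to(-\infty,1]$ and $v\in S^m$, put
$$J_u(v):=\int_M\big(u(x)-d_S(\Psi(x),v)\big)_+\,d\mu(x).$$

\begin{Lem}\label{rot}
For all $v,v'\in S^m$, we have $|J_u(v)-J_u(v')|\leq C\big(\eta+\|d\Psi(\nabla u)\|_1\big)$.
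\end{Lem}
\begin{proof}
Choose a skew-symmetric matrix $A$ of operator norm at most $\pi$ with $e^Av=v'$, and consider the vector field $K=d\Psi^*(A\Psi)$ on $M$. Since $A$ is skew-symmetric,
$$\Div K=\langle\tr\nabla d\Psi,A\Psi\rangle.$$
We also have
$$Ku=\langle A\Psi,d\Psi(\nabla u)\rangle,\qquad(\partial_s+K)(e^{-sA}\Psi)=e^{-sA}(d\Psi\,d\Psi^*-\Id)A\Psi.$$
The function $\chi(s,x)=\big(u(x)-d_S(e^{-sA}\Psi(x),v)\big)_+$ is Lipschitz and takes values in $[0,1]$. As $d_S(\cdot,v)$ and $(\cdot)_+$ are $1$-Lipschitz, almost everywhere we have
$$|(\partial_s+K)\chi|\leq\pi|d\Psi(\nabla u)|+\pi|d\Psi\,d\Psi^*-\Id|.$$
By the divergence theorem,
$$J_u(v')-J_u(v)=\int_0^1\!\int_M\partial_s\chi\,d\mu\,ds=\int_0^1\!\int_M\big((\partial_s+K)\chi+\chi\Div K\big)\,d\mu\,ds,$$
and the lemma follows.
\end{proof}

Take $u$ to be a constant $r\in(0,1]$. By Fubini's theorem, the average of $J_r$ over $S^m$ is at most $Cr^{m+1}$. Since $m\geq2$, the lemma gives
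\begin{equation}\label{cap}
J_r(v)\leq C(r^3+\eta)\qquad\text{for every }v\in S^m.
\end{equation}

\subsection{Estimates along Geodesics}
Define the Pythagorean defect
$$D(x,y):=d(x,y)^2-d_S(\Psi(x),\Psi(y))^2.$$
It is symmetric and $C$-Lipschitz, and it vanishes on the diagonal. We write $\nabla_xD$ for its gradient in the first variable.

\begin{Lem}\label{grad}
We have $\displaystyle\int_{M\times M}|d\Psi(\nabla_xD)|\,d\mu(x)\,d\mu(y)\leq C\eta^{1/3}$.
\end{Lem}
\begin{proof}
Put $r=\eta^{1/3}\leq1/4$. We discard the null set of pairs $(x,y)$ with $y$ in the cut locus of $x$. For the other pairs, put
$$\gamma=\gamma_{xy},\qquad c=\Psi\circ\gamma,\qquad w=\dot c(0),\qquad\bar c(t)=\exp_{\Psi(x)}(tw).$$
Note that $|\dot c|\leq L^2$. We remove two further sets of measure $O(r)$.

\emph{Step 1: $c$ is usually close to $\bar c$.} In $\mathbb R^{m+1}$ we have $\ddot c+|\dot c|^2c=\nabla d\Psi(\dot\gamma,\dot\gamma)$, while $\bar c$ solves the same equation with zero right side and the same initial data. By Gronwall's inequality,
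$$\sup_{0\leq t\leq1}d_S(c(t),\bar c(t))\leq C\int_0^1|\nabla d\Psi|(\gamma(t))\,dt.$$
By \eqref{seg} and Markov's inequality, outside a set $Z_1\subset M\times M$ of measure at most $C\eta/r^2=Cr$ we have
\begin{equation}\label{close}
d_S(c(t),\bar c(t))\leq r^2\qquad(0\leq t\leq1).
\end{equation}

\emph{Step 2: $\bar c$ usually stops short of the antipode.} Let $Z_2$ be the set of pairs outside $Z_1$ with $|w|\geq\pi-r$, and put
$$\chi_x(z):=\big(4r-d_S(\Psi(z),-\Psi(x))\big)_+.$$
Then $\|\chi_x\|_1\leq Cr^3$ for every $x$, by \eqref{cap}. For $(x,y)\in Z_2$ and $t_0=(\pi-r)/|w|$, the point $c(t_0)$ lies within $2r$ of $-\Psi(x)$. Therefore $\chi_x(\gamma(t))\geq r$ on the interval $[t_0-rL^{-2},t_0]$, which is contained in $[L^{-2},1]$. By \eqref{contr},
$$
r^2L^{-2}(\mu\times\mu)(Z_2)\leq\int_M\int_{L^{-2}}^1\int_M\chi_x(\gamma_{xy}(t))\,d\mu(y)\,dt\,d\mu(x)\leq Cr^3.
$$
So $Z_2$ has measure at most $Cr$.

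\emph{Step 3: first variation.} Let $(x,y)\notin Z_1\cup Z_2$. Then $|w|<\pi-r$, and $\Psi(y)$ lies within $r^2$ of $\exp_{\Psi(x)}w$. The minimal arc between these two points stays in $B_{\pi-r/2}(\Psi(x))$, where the differential of $\exp_{\Psi(x)}^{-1}$ has norm at most $C/r$. Hence $\bar w:=\exp_{\Psi(x)}^{-1}\Psi(y)$ satisfies $|\bar w-w|\leq Cr$. The first variation formula gives $\nabla_xD=-2\dot\gamma(0)+2\,d\Psi^*\bar w$, so
$$|d\Psi(\nabla_xD)|=2\,\big|\bar w-w+(d\Psi\,d\Psi^*-\Id)\bar w\big|\leq Cr+2\pi|d\Psi\,d\Psi^*-\Id|(x).$$
We integrate this, and use $|d\Psi(\nabla_xD)|\leq C$ on $Z_1\cup Z_2$.
\end{proof}

\subsection{Gromov-Hausdorff Approximation}
Put $\tau:=\eta^{1/(6n+3)}$. A second application of Lemma \ref{rot} shows that any point can be moved close to any fiber of $\Psi$ with almost no change in its defect.

\begin{Lem}\label{move}
There is a constant $C_1$ such that, for all $x_0\in M$ and $v\in S^m$, some $x\in M$ satisfies
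$$d_S(\Psi(x),v)\leq C_1\tau,\qquad\sup_{y\in M}|D(x,y)-D(x_0,y)|\leq C_1\tau.$$
\end{Lem}
\begin{proof}
For $0<r\leq1$ to be chosen, put
$$N(x):=\sup_{z\in M}\frac1{\mu(B_r(z))}\int_{B_r(z)}|D(x,y)-D(x_0,y)|\,d\mu(y).$$
Then $N$ is $C$-Lipschitz, $N(x_0)=0$, and
\begin{equation}\label{sup}
\sup_{y\in M}|D(x,y)-D(x_0,y)|\leq N(x)+Cr.
\end{equation}
By \eqref{ball}, we also have $|N(x')-N(x)|\leq Cr^{-n}\|D(x',\cdot)-D(x,\cdot)\|_1$. For almost every $x$, dominated convergence therefore gives
$$|\langle\nabla N,Y\rangle|\leq Cr^{-n}\int_M|\langle\nabla_xD,Y\rangle|\,d\mu(y)\qquad(Y\in T_xM).$$
Take $Y=d\Psi^*\zeta$, maximize over unit vectors $\zeta\in T_{\Psi(x)}S^m$, and integrate in $x$. By Lemma \ref{grad}, we obtain $\|d\Psi(\nabla N)\|_1\leq Cr^{-n}\eta^{1/3}$.

Now let $u=r-N$. The integrand of $J_u(\Psi(x_0))$ is at least $r/2$ on $B_{r/C}(x_0)$. Hence \eqref{ball} and Lemma \ref{rot} give
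$$J_u(v)\geq C^{-1}r^{n+1}-Cr^{-n}\eta^{1/3}.$$
The right side is positive if $r$ is a sufficiently large constant multiple of $\tau$, and this $r$ is at most $1$ because $\eta$ is small. So some $x$ satisfies $N(x)+d_S(\Psi(x),v)<r$. We conclude by \eqref{sup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Fix $v_0\in S^m$ and put $X:=\{z\in M:d_S(\Psi(z),v_0)\leq C_1\tau\}$. On $X\times X$ we have $D=d^2+O(\tau)$. By Lemma \ref{move}, we can choose for each $x\in M$ a point $q(x)\in X$ with
$$\sup_{y\in M}|D(q(x),y)-D(x,y)|\leq C_1\tau.$$
Applying this in each variable of the symmetric function $D$, we get $D(x,y)=D(q(x),q(y))+O(\tau)$. That is,
$$d(x,y)^2=d_S(\Psi(x),\Psi(y))^2+d(q(x),q(y))^2+O(\tau).$$
Thus $\Phi:=(\Psi,q)\colon M\to S^m\times X$ changes distances by at most $C\tau^{1/2}$.

Given $(v,z)\in S^m\times X$, take the point $x$ of Lemma \ref{move} for $x_0=z$ and $v$. Then $d_S(\Psi(x),v)\leq C_1\tau$ and
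$$d(q(x),z)^2=D(x,z)+O(\tau)=D(z,z)+O(\tau)=O(\tau).$$
So the image of $\Phi$ is $C\tau^{1/2}$-dense, and $d_{GH}(M,S^m\times X)\leq C\tau^{1/2}$.
\end{proof}

\subsection{Orientability and the Almost Parallel $(n-p)$-form}
We return to the setting of subsection 4.1, with constants depending on $n$ and $p$. One test function gives both the orientability in Main Theorem \ref{M2} and the missing eigenvalue in Main Theorem \ref{M4}.

\begin{Lem}\label{extra}
Suppose that $k=m$ and that $\omega=*\xi$ for an ordinary $m$-form $\xi$. Put $\sigma:=df_1\wedge\dots\wedge df_m$ and $h:=\langle\sigma,\xi\rangle$. Then
\begin{gather*}
\|h\|_2^2\geq\frac1{m+1}-C\delta^{1/4},\qquad\|\nabla h\|_2^2\leq\frac m{m+1}+C\delta^{1/4},\\
\Big|\int_Mh\Big|+\sum_i\Big|\int_Mf_ih\Big|\leq C\delta^{1/2}.
\end{gather*}
\end{Lem}
\begin{proof}
We have
$$h^2=|\sigma\wedge\omega|^2=\big\langle\omega,\iota(\nabla f_m)\cdots\iota(\nabla f_1)(\sigma\wedge\omega)\big\rangle.$$
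Expand by the Leibniz rule. Every term in which a contraction falls on $\omega$ is $O(R)$, and the remaining term is $|\sigma|^2|\omega|^2$. Since $|\sigma|^2=\det(G-FF^T)$ and $G$ is bounded,
$$h^2=\det(\Id-FF^T)+O(R)=1-|F|^2+O(R).$$
The first estimate follows from Lemma \ref{gram}.

Fix a point $x$ and a unit vector $Y\in T_xM$. Multiplying $F$ by a constant matrix in $\mathrm{SO}(m)$ changes none of $h$, $|F|$ and $R$. So, to estimate $dh(Y)$, we may assume $f_2(x)=\dots=f_m(x)=0$. As $\nabla_Ydf_i=-f_iPY+O(R)$ and $|\nabla\xi|\leq R$, at $x$ we have
$$dh(Y)=-f_1\langle PY\wedge df_2\wedge\dots\wedge df_m,\xi\rangle+O(R).$$
Here $|PY|\leq1$, $|\xi|\leq1$ and $|df_i|^2\leq G_{ii}\leq\min\{C,1+R\}$. Hence $|\nabla h|\leq|F|+CR$ on $M$, and Lemma \ref{gram} gives the second estimate.

Finally, $\sigma=d(f_1\,df_2\wedge\dots\wedge df_m)$ and
$$f_i\sigma=\pm\tfrac12\,d\big(f_i^2\,df_1\wedge\dots\wedge\widehat{df_i}\wedge\dots\wedge df_m\big).$$
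These primitives are bounded and $\|d^*\xi\|_2\leq C\delta^{1/2}$, so integration by parts gives the last estimate.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M2}]
Assumption \ref{asu} holds with an ordinary form $\omega$. Let $f_1,\dots,f_{m+1}$ be the first $m+1$ non-constant eigenfunctions. By Proposition \ref{map}, Theorem \ref{split} applies with $L=C$ and $\eta=C\delta^{1/8}$. This gives the Gromov-Hausdorff estimate.

Suppose that $M$ is not orientable, and lift $\omega$ and the $f_i$ to the connected orientation covering $\widetilde M$. There we can write $\omega=*\xi$, where the $m$-form $\xi$ is odd under the covering involution. The function $h$ that Lemma \ref{extra} associates with $f_1,\dots,f_m$ is therefore odd, and its Rayleigh quotient is at most $m+C\delta^{1/4}$. The Laplacian preserves odd functions, so $\widetilde M$ has an odd eigenfunction with eigenvalue in $(0,m+C\delta^{1/4}]$. It is orthogonal to the even functions $f_1,\dots,f_{m+1}$. This contradicts the bound $k\leq m+1$ of Lemma \ref{gram}, applied on $\widetilde M$ with $C\delta^{1/4}$ in place of $\delta$.
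\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M4}]
Assumption \ref{asu} holds with $\omega=*\xi$, where $\xi$ is a first eigenform of $\Delta_{C,m}$. Let $f_1,\dots,f_m$ be the first $m$ non-constant eigenfunctions, and take $h$ from Lemma \ref{extra}. Subtract from $h$ its $L^2$-projection onto the span of $1,f_1,\dots,f_m$. This does not increase $\|\nabla h\|_2$, and it decreases $\|h\|_2^2$ by at most $C\delta$. The variational principle gives
$$\lambda_{m+1}(g)\leq m+C\delta^{1/4}.$$
So Proposition \ref{map} applies with $C\delta^{1/4}$ in place of $\delta$. Theorem \ref{split} with $\eta=C\delta^{1/32}$ completes the proof.
\end{proof}

\end{document}
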